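\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Worldtube-Nullcone Problem with Free Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I treat the worldtube-nullcone problem for the vacuum Einstein equations,
with the worldtube conservation laws included among the equations to be
solved. The outcome depends upon what is prescribed. If the Bondi--Sachs
variables $h_{AB}$, $\beta$ and $U^A$ are given on a worldtube of constant
areal radius $R$, the problem is ill posed: perturbations of Minkowski space
with harmonic index $\ell$ grow at a rate close to $\ell(\ell+1)/2R$. If
instead the mean curvature of the worldtube and the Weyl component $\Psi_4$
are given, the nonlinear problem is well posed. The data are free, need not
be small and obey no compatibility conditions. For a finite interval of
retarded time the solution extends smoothly to null infinity, where the
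radiation field is controlled by an energy estimate. The best previous
nonlinear result held near the intersection of the cone and the worldtube,
and took the conservation laws as a hypothesis.
\end{abstract}

\noindent\textbf{Keywords:} Characteristic initial value problem,
Initial-boundary value problem, Null infinity

\section{Introduction}

Characteristic codes compute gravitational waveforms by evolving a family of
outgoing null hypersurfaces, in the manner of Bondi and
Sachs~\cite{bondi,sachs}. In the version due to Tamburino and
Winicour~\cite{tam}, data are given on an initial null hypersurface
$\mathcal N_0$ and on a timelike worldtube $\mathcal T$, which meet in a
sphere $\mathcal S_0$. Winicour's review~\cite{review} singles out the
well-posedness of this problem as an important open question.

The double null problem is well understood. Rendall~\cite{rend} solved it near
the intersection of the two hypersurfaces, Luk~\cite{luk} enlarged the domain,
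and Li and Zhu~\cite{lizhu} and Hilditch, Valiente Kroon and Zhao~\cite{hvz}
obtained solutions reaching null infinity $\mathcal I^+$. For a timelike
worldtube, Kreiss and Winicour~\cite{krwin} treated the quasilinear scalar
wave equation out to $\mathcal I^+$. The gravitational case has been slower to
yield. Giannakopoulos, Hilditch and Zilh\~ao~\cite{ghz} found that the usual
Bondi-like systems are only weakly hyperbolic. Ripley~\cite{ripley}, following
Friedrich~\cite{fried}, wrote a symmetric hyperbolic tetrad system in affine
null coordinates, but left its well-posedness and its boundary data open.
Gundlach~\cite{gund}, completing work of Frittelli~\cite{frit}, obtained an
energy estimate for perturbations of Schwarzschild.

The strongest result so far is due to Santos~\cite{santos}, who extended
Gundlach's reduction to general backgrounds and to the nonlinear equations.
He prescribes all the Bondi--Sachs integration constants on a worldtube of
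fixed areal radius and shows that smooth compatible data have a unique
evolution near $\mathcal S_0$. The resulting metric is vacuum \emph{provided}
three conservation laws hold on $\mathcal T$. These laws contain the shear of
the outgoing cones, which is not known until the evolution has been carried
out. Winicour~\cite{josh} examined this coupling and reached no definite
conclusion. Thus it has remained unclear which worldtube data can be chosen in
advance, and whether they determine a waveform at $\mathcal I^+$.

This paper establishes two results.
\begin{itemize}
\item The natural Bondi--Sachs choice of free data, on a worldtube of constant
  areal radius, gives an ill-posed problem (Section~\ref{sec:ill}).
\item The mean curvature $K$ and the Weyl component $\Psi_4$ are free worldtube
  data for a well-posed nonlinear problem, on a domain which includes
  $\mathcal I^+$ (Sections~\ref{sec:system} and~\ref{sec:wp}; the theorem is
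  stated in Section~\ref{sec:thm}).
\end{itemize}

Several ingredients of the second result are borrowed. The tetrad gauge is
that of~\cite{NP,fried,ripley}. The use of $K$ as a datum, and of the Codazzi
equations as a hyperbolic system on the boundary, comes from Friedrich and
Nagy's treatment of the spacelike initial-boundary value
problem~\cite{friednag}; see also~\cite{josh}. The radial exponential weight
comes from~\cite{krwin} and the use of a formal Taylor series
from~\cite{rend}. The step which joins them is a weighting of the Bianchi
identities for which $\Psi_0,\dots,\Psi_3$ all leave the domain through
$\mathcal T$. The energy estimate then controls the whole Weyl tensor on
$\mathcal T$, which is exactly what the boundary system needs as its source.
A change of variables makes the same equations regular at $\mathcal I^+$.

\section{The Constant Radius Problem}
\label{sec:ill}

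\subsection{Worldtube conservation laws}

In this section $r$ is the areal radius and the metric has the Bondi--Sachs
form
\[
 ds^2=-e^{2\beta}\frac Vr\,du^2-2e^{2\beta}du\,dr
   +r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),
\]
with $\det h_{AB}=\det q_{AB}$, where $q_{AB}$ is the unit sphere metric. By
the Bianchi identities, a solution of the hypersurface and evolution equations
is vacuum if and only if the extrinsic curvature of the worldtube satisfies
the conservation laws $D^bK_{ab}=D_aK$, where $D_a$ is its intrinsic
derivative~\cite{review,josh}. The \emph{constant radius problem},
posed in Section~V.B.1 of~\cite{josh}, prescribes $(h_{AB},\beta,U^A)$ on
$r=R$, $h_{AB}$ on $\mathcal N_0$ and $(V,U^A_{,r})$ on $\mathcal S_0$. The
conservation laws are to supply $V$ and $U^A_{,r}$ on the rest of the
worldtube.

Set $R=1$ and linearize about Minkowski space, leaving $(h_{AB},\beta,U^A)$
unperturbed on the worldtube. Then $\beta=0$ everywhere. Let $Y$ be a real
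normalized spherical harmonic with $\ell\ge2$, let $L=\ell(\ell+1)$ and let
$Y_{AB}$ be the trace-free part of $D_AD_BY$ on the unit sphere, so that
$D^BY_{AB}=-\frac12(L-2)D_AY$. As in~\cite{bish}, put
\[
 h_{AB}=q_{AB}+JY_{AB},\qquad U_A=UD_AY,\qquad V=r+WY,\qquad \zeta=r^4U' ,
\]
where a prime denotes $\partial_r$ and a dot will denote $\partial_u$. The
hypersurface and evolution equations reduce to
\begin{align}
 \zeta'&=\tfrac12(L-2)r^2J', \label{eq:zeta}\\
 2W'&=\tfrac12L(L-2)J-Lr^{-2}(r^4U)', \label{eq:W}\\
 \mathcal E&\equiv(r\dot J)'-\tfrac12(rJ)''+rU'+2U=0. \label{eq:J}
\end{align}
At $r=1$ we have $J=U=0$, and hence $W'=-\frac12L\zeta$. The intrinsic metric
there is $-(1+WY)du^2+q_{AB}dx^Adx^B$ and the extrinsic curvature has
perturbations
\begin{gather*}
 \delta K_{AB}=\tfrac12(WYq_{AB}+J'Y_{AB}),\qquad
 \delta K_{uA}=-\tfrac12(W+\zeta)D_AY,\\
 \delta K=\tfrac12(\dot W+W+W')Y .
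\end{gather*}
The linearized conservation laws are
\[
 \partial_u(q^{AB}\delta K_{AB})=D^A\delta K_{uA},\qquad
 \partial_u\delta K_{uA}=D^B\delta K_{AB}-D_A\delta K+\tfrac12WD_AY ,
\]
that is,
\begin{equation}
 2\dot W=L(W+\zeta),\qquad \dot\zeta=\zeta'-W-\tfrac12L\zeta
 \qquad\text{at } r=1. \label{eq:cons}
\end{equation}
The first of these resembles a backward heat equation for $V$. We now show
that the coupling to the exterior does not cure it.

\subsection{Growing modes}

Let all fields be proportional to $e^{su}$, with $s>0$, and put
$\chi=r\zeta'-\zeta$. By (\ref{eq:zeta}), the equation $\mathcal E'=0$ is
equivalent to
\[
 \chi''-\Big(2s+\frac2r\Big)\chi'-\frac{L-2}{r^2}\chi=0 .
\]
This has the solution
\begin{equation}
 \chi=\sum_{k=0}^{\ell-1}a_kr^{-k},\qquad a_0=1,\qquad
 a_{k+1}=\frac{L-(k+1)(k+2)}{2s(k+1)}\,a_k . \label{eq:chi}
\end{equation}
The coefficients are positive, so $\chi>0$ and $\chi'<0$. Given the constants
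$\zeta(1)$ and $W(1)$, radial integration with $J(1)=U(1)=0$ determines
$\zeta$, $U$, $J$ and $W$. At $r=1$ we have $\zeta'=\chi+\zeta$ and
$\zeta''=\chi'$. The condition $\mathcal E(1)=0$ and the second equation
in~(\ref{eq:cons}) therefore fix the two constants as
\[
 \zeta(1)=\frac{\chi'-2s\chi}{2s+L-2},\qquad W(1)=(s+1)\chi-\tfrac12\chi' ,
\]
with $\chi$ and $\chi'$ evaluated at $r=1$. The first equation
in~(\ref{eq:cons}) becomes
\[
 \Delta(s)\equiv(2s-L)(2s+L-2)\big[(s+1)\chi-\tfrac12\chi'\big]
   +L(2s\chi-\chi')=0 .
\]
At $2s=L$ we have $\Delta>0$. At $2s=L-2$ we have
$\Delta=-L(L-2)\chi+(L-4)\chi'<0$. Thus there is a root with $L-2<2s<L$, and
it gives a solution of all the linearized vacuum equations.

For this root, (\ref{eq:chi}) gives $a_k\le1/k!$. Hence $\zeta(1)$ and each
derivative of $J$ with respect to $1/r$ are bounded uniformly in $\ell$ at
$u=0$, while $W(1)=O(L)$. Every $C^k$ norm of the data thus grows at most like
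a power of $\ell$. The solution, however, satisfies $W(u,1)\ge se^{su}$.

The instability carries over to the nonlinear problem by a limiting argument
of the kind used by Guo and Tice~\cite{guotice}. Suppose that all smooth data
$d$ near the Minkowski data $d_0$ had a smooth vacuum solution on
$0\le u\le T$, $1\le r\le r_1$, with
\begin{equation}
 \|g-g_0\|_{C^3}\le C\|d-d_0\|_{C^k}. \label{eq:lip}
\end{equation}
Take a curve of data $d_\epsilon$ tangent at $d_0$ to the data of the mode.
A subsequence of $(g_\epsilon-g_0)/\epsilon$ converges in $C^2$ to a linearized
solution with those data, whose $C^2$ norm is at most a power of $\ell$.

Subtract the mode from the $Y$-component of this solution. The difference
solves (\ref{eq:zeta})--(\ref{eq:cons}) with zero data. In terms of $p=(rJ)'$,
equation~(\ref{eq:J}) reads $\dot p-\frac12p'=-rU'-2U$. On the triangle
$u+2(r-1)\le T'\equiv\min(T,2r_1-2)$, put
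$y(u)=|W(u,1)|+|\zeta(u,1)|+\sup_r|p|$. By (\ref{eq:zeta}), both
$|rU'+2U|$ and $|\zeta'(u,1)|$ are bounded by a constant times $y$.
Integrating $p$ along the ingoing rays and using (\ref{eq:cons}) gives
$y(u)\le\mathrm{const}\int_0^uy$, so $y=0$. Thus $se^{sT'}$ is bounded by a
power of $\ell$, which is false for large $\ell$. Restoring $R$, we have the

\bigskip\noindent\textbf{Instability Theorem}:

\medskip\noindent
\emph{For every $\ell\ge2$, the constant radius problem linearized about
Minkowski space has a solution with vanishing worldtube data which grows as
$e^{su}$, where}
\[
 \ell(\ell+1)-2<2Rs<\ell(\ell+1).
\]
\emph{There are no $k$, $C$, $T>0$ and $r_1>R$ for which all smooth data in a
$C^k$ neighborhood of the Minkowski data have a smooth vacuum solution
satisfying~(\ref{eq:lip}).}

\bigskip

This does not conflict with~\cite{gund,santos}, where $V$ and $U^A_{,r}$ are
supplied on the whole worldtube. It shows that those values cannot be
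generated stably from the conservation laws. A milder instability, with rate
proportional to $\ell^{1/3}$, has been used by Liu, Reall, Santos and
Wiseman~\cite{lrsw} to show ill-posedness of linearized gravity in a cavity
with conformal boundary conditions.

\section{The Characteristic Evolution System}
\label{sec:system}

\subsection{Geometrical formalism}
\label{sec:gauge}

We now let the areal radius of the worldtube evolve. Launch geodesics of the
intrinsic metric of $\mathcal T$ orthogonally from $\mathcal S_0$. Let $u$ be
proper time along them, with the angles $x^A$ held constant. Let
$e_0=\partial_u$, let $e_3$ be the outward unit normal, and transport an
orthonormal dyad $e_1,e_2$ from $\mathcal S_0$ with the intrinsic connection.
Set
\[
 l=e_0+e_3,\qquad n=\tfrac12(e_0-e_3),\qquad m=(e_1+ie_2)/\sqrt2 .
\]
Carry $u$ and $x^A$ outward along the null geodesics tangent to $l$, and
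parallel transport the tetrad along them. From here on $r$ is the affine
parameter, with $l=\partial_r$ and $r=1$ on $\mathcal T$. In terms of the dual
coframe,
\[
 g=-2\theta^l\theta^n+2\theta^m\bar\theta^m,\qquad \theta^n=du .
\]
The connection is described by three complex 1-forms. Their values on
$(l,n,m,\bar m)$ are the Newman--Penrose coefficients~\cite{NP}
\[
 \Gamma_0=(\kappa,\tau,\sigma,\rho),\qquad
 \Gamma_1=(\epsilon,\gamma,\beta,\alpha),\qquad
 \Gamma_2=(\pi,\nu,\mu,\lambda),
\]
and in this gauge $\Gamma_k(l)=0$. (These Greek letters are not used in this
sense again.)

Regard the coframe, the $\Gamma_k$ and five complex functions $\Psi_j$ as
independent unknowns. The torsion $\Theta$ has components
\begin{align*}
 \Theta^l&=d\theta^l+(\Gamma_1+\bar\Gamma_1)\wedge\theta^l
    +\bar\Gamma_2\wedge\theta^m+\Gamma_2\wedge\bar\theta^m,\\
 \Theta^n&=d\theta^n-(\Gamma_1+\bar\Gamma_1)\wedge\theta^n
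    -\Gamma_0\wedge\theta^m-\bar\Gamma_0\wedge\bar\theta^m,\\
 \Theta^m&=d\theta^m+(\Gamma_1-\bar\Gamma_1)\wedge\theta^m
    -\bar\Gamma_0\wedge\theta^l+\Gamma_2\wedge\theta^n,
\end{align*}
and the curvature has components
\[
 R_0=d\Gamma_0-2\Gamma_1\wedge\Gamma_0,\quad
 R_1=d\Gamma_1+\Gamma_0\wedge\Gamma_2,\quad
 R_2=d\Gamma_2+2\Gamma_1\wedge\Gamma_2 .
\]
Put $F_k=R_k-\mathcal W_k$, where
\begin{equation}
 \mathcal W_k=\Psi_k\,\theta^l\wedge\theta^m
  +\Psi_{k+1}(\theta^l\wedge\theta^n-\theta^m\wedge\bar\theta^m)
  +\Psi_{k+2}\,\bar\theta^m\wedge\theta^n . \label{eq:weyl}
\end{equation}
For any $\Psi_j$, the form $\mathcal W$ has the algebraic symmetries of a Weyl
tensor. The vacuum equations are $\Theta=F=0$. They imply the Bianchi
identities $A_j=B_j=0$, $0\le j\le3$, where
\begin{gather*}
 A_j=\nabla_n\Psi_j-\nabla_m\Psi_{j+1},\qquad
 B_j=\nabla_l\Psi_{j+1}-\nabla_{\bar m}\Psi_j,\\
 \nabla\Psi_j\equiv d\Psi_j-(4-2j)\Gamma_1\Psi_j
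   +(4-j)\Gamma_0\Psi_{j+1}-j\Gamma_2\Psi_{j-1}.
\end{gather*}
As radial equations we impose $\iota_l\Theta=\iota_lF=0$. One component is
satisfied by $\theta^n=du$, and the others are
\begin{equation}
 \partial_r\theta^l=\Gamma_1+\bar\Gamma_1,\qquad
 \partial_r\theta^m=-\bar\Gamma_0,\qquad
 \partial_r\Gamma_k=\Psi_k\theta^m+\Psi_{k+1}du . \label{eq:radial}
\end{equation}

A dyad exists only on patches of the sphere, but the transition functions
depend only upon the angles. After a fixed reference connection on the sphere
is subtracted from $\Gamma_1$, all unknowns are sections of fixed spin-weighted
bundles. Angular derivatives are understood to be taken with the reference
connection, which affects only undifferentiated terms. Complex fields are
treated as pairs of real fields.

\subsection{Compactification}

Let $x=1/r$. Introduce $\phi_j$, a real 1-form $P$ and a complex 1-form $Z$ by
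\[
 \Psi_j=x^{5-j}\phi_j,\qquad
 \theta^l=dr+r(\Gamma_1+\bar\Gamma_1)+P,\qquad
 \bar\theta^m=-r\Gamma_0+Z .
\]
The forms $w=(\Gamma_0,\Gamma_1,\Gamma_2,Z,P)$ have no $dr$ component. The
metric $\hat g=x^2g$ has the tetrad $\hat l=r^2l=-\partial_x$, $\hat n=n$,
$\hat m=rm$, which is dual to
\begin{equation}
 \hat\theta^l=-dx+x(\Gamma_1+\bar\Gamma_1)+x^2P,\qquad
 \hat\theta^n=du,\qquad
 \hat\theta^m=-\bar\Gamma_0+x\bar Z . \label{eq:coframe}
\end{equation}
With $y_k=\phi_k\hat\theta^m+\phi_{k+1}du$, the equations~(\ref{eq:radial})
become
\begin{equation}
 \hat l\,\Gamma_k=x^{2-k}y_k,\qquad \hat lZ=xy_0,\qquad
 \hat lP=-y_1-\bar y_1 . \label{eq:w}
\end{equation}

Substitution of $x\,dr=r\hat\theta^l-\Gamma_1-\bar\Gamma_1-xP$ and
$r\Gamma_0=Z-r\bar{\hat\theta}{}^m$ gives
\[
 x^{j-5}\nabla\Psi_j=\mathcal D_j
  -r\big[(5-j)\phi_j\hat\theta^l+(4-j)\phi_{j+1}\bar{\hat\theta}{}^m\big],
\]
where
\begin{align*}
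 \mathcal D_j={}&d\phi_j
  +\big[(5-j)(\Gamma_1+\bar\Gamma_1+xP)-(4-2j)\Gamma_1\big]\phi_j\\
  &+(4-j)Z\phi_{j+1}-jx\Gamma_2\phi_{j-1}.
\end{align*}
The singular term does not enter $A_j$, and its two contributions to $B_j$
cancel. Therefore
\begin{align*}
 \hat A_j&\equiv x^{j-5}A_j=\mathcal D_j(\hat n)-\mathcal D_{j+1}(\hat m),\\
 \hat B_j&\equiv x^{j-6}B_j=\mathcal D_{j+1}(\hat l)-\mathcal D_j(\bar{\hat m})
\end{align*}
are regular at $x=0$. We evolve the Weyl tensor by
\begin{equation}
 4^j\hat A_j+4^{j-1}\hat B_{j-1}=0,\qquad 0\le j\le4,\qquad
 \hat A_4\equiv\hat B_{-1}\equiv0 . \label{eq:phi}
\end{equation}

For $\Phi=(w,\phi)$, equations (\ref{eq:w}) and~(\ref{eq:phi}) form a system
\begin{equation}
 M^\mu(x,w)\partial_\mu\Phi=\mathcal F(x,\Phi) \label{eq:bulk}
\end{equation}
on $\mathcal M_T=\{0\le u\le T,\ 0\le x\le1\}\times S^2$. Its coefficients are
smooth as long as (\ref{eq:coframe}) is a coframe. The matrices $M^\mu$ are
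symmetric, and $M^\mu\xi_\mu$ has the quadratic form
\[
 Q_\xi=\xi(\hat l)|w|^2+\sum_{j=0}^34^j\Big[\xi(\hat n)|\phi_j|^2
  -2\,\mathrm{Re}\big(\xi(\hat m)\bar\phi_j\phi_{j+1}\big)
  +\xi(\hat l)|\phi_{j+1}|^2\Big].
\]
This is positive definite whenever
\begin{equation}
 \xi(\hat l)>0,\qquad \xi(\hat l)\,\xi(\hat n)>|\xi(\hat m)|^2 .
 \label{eq:time}
\end{equation}
On $\mathcal I^+$ we have $-dx=\hat\theta^l$. On $\mathcal T$ the gauge requires
$\theta^l=dr+\frac12du$, so that $-dx=\hat\theta^l-\frac12\hat\theta^n$. The
three boundary forms thus have constant coefficients:
\begin{align}
 Q_{du}&=\textstyle\sum_{j=0}^34^j|\phi_j|^2, \label{eq:Qu}\\
 Q_{-dx}\big|_{\mathcal I^+}&=|w|^2+\textstyle\sum_{j=0}^34^j|\phi_{j+1}|^2,
   \label{eq:Qscri}\\
 Q_{dx}\big|_{\mathcal T}&=\tfrac12|\phi_0|^2+|\phi_1|^2+4|\phi_2|^2
   +16|\phi_3|^2-64|\phi_4|^2-|w|^2 . \label{eq:Qtube}
\end{align}
The worldtube is noncharacteristic, and only $w$ and $\phi_4$ enter through
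it. This is the purpose of the weights $4^j$, which amount to using the time
direction $3e_0-e_3$ in the usual reduction. The weights $2^j$, belonging to
$e_0$, would remove $\phi_1,\phi_2,\phi_3$ from~(\ref{eq:Qtube}).

\subsection{The worldtube system}

On $\mathcal T$ we use the real frame $e_\alpha$, with $a,b,c\in\{0,1,2\}$,
$A,B\in\{1,2\}$ and frame metric $\eta_{\alpha\beta}$. The forms
$\omega_{\alpha\beta}=g(e_\alpha,\nabla e_\beta)$ are constant real linear
combinations of the real and imaginary parts of the $\Gamma_k$, and
$F_{\alpha\beta}$ and $\mathcal W_{\alpha\beta}$ are defined correspondingly.
Pulled back to $\mathcal T$, the gauge conditions are
\begin{equation}
 \theta^0=du,\quad \theta^3=0,\quad \theta^A(e_0)=0,\quad
 \omega_{ab}(e_0)=0,\quad \omega_{a3}=K_{ab}\theta^b , \label{eq:tube}
\end{equation}
with $K_{ab}$ symmetric. Its trace $K$ is prescribed, so $K_{00}=K_{AA}-K$. The
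unknowns on $\mathcal T$ are
\[
 b=(\theta^A,\ \omega_{A0},\ \omega_{12},\ K_{AB},\ K_{0A}),
\]
where the first three entries are 1-forms on the sphere.

Let $D_a$ be the derivative defined by $\omega_{ab}$, and put
$f_a=F_{a3}-K_{ab}\Theta^b$. This 2-form has components
\begin{equation}
 f_{abc}=D_bK_{ac}-D_cK_{ab}-\mathcal W_{a3bc}. \label{eq:f}
\end{equation}
We impose
\begin{equation}
 \iota_{e_0}\Theta^A=0,\quad \iota_{e_0}F_{ab}=0,\quad
 f_{A0B}+f_{B0A}=0,\quad \eta^{bc}f_{bcA}=0 . \label{eq:tubeeq}
\end{equation}
The first two conditions give $\partial_u(\theta^A,\omega_{A0},\omega_{12})$ as
algebraic functions of $b$, $\phi$ and $K$. Up to such functions, the last two
are
\[
 \partial_uK_{AB}-e_{(A}K_{B)0}=0,\qquad
 \partial_uK_{0A}-e_BK_{AB}=-e_AK .
\]
They are symmetric hyperbolic, with energy $K_{AB}K_{AB}+K_{0A}K_{0A}$. Thus
(\ref{eq:tubeeq}) is a symmetric hyperbolic system
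\begin{equation}
 \partial_ub+E^A(b)\partial_Ab=\mathcal G(b,\phi,K,\partial K).
 \label{eq:b}
\end{equation}
The relations~(\ref{eq:tube}) express $w$ on $\mathcal T$ as a smooth function
of $b$ and $K$. With $\psi$ the prescribed value of $\Psi_4$, the boundary
conditions for~(\ref{eq:bulk}) are
\begin{equation}
 w=G(b,K),\qquad \phi_4=\psi\qquad\text{on }\mathcal T . \label{eq:bc}
\end{equation}
We call (\ref{eq:bulk}), (\ref{eq:b}) and~(\ref{eq:bc}) the \emph{reduced
system} for $X=(\Phi,b)$. A smooth field $X$ is \emph{admissible} if
(\ref{eq:coframe}) and $\theta^A$ are coframes and
\begin{equation}
 \Gamma_1+\bar\Gamma_1+P=\tfrac12du\qquad\text{on }\mathcal T .
 \label{eq:adm}
\end{equation}
This is the condition used in~(\ref{eq:Qtube}). Every value of $G$ satisfies it.

\subsection{Initial characteristic data}
\label{sec:data}

The free data $d$ are the following smooth fields.
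\begin{itemize}
\item On $\mathcal T$: the real function $K$ and the spin-weight $-2$ field
  $\psi$.
\item On $\mathcal N_0$: the spin-weight 2 field $\phi_0=r^5\Psi_0$, smooth for
  $0\le x\le1$.
\item On $\mathcal S_0$: a Riemannian metric with dyad $\theta^A$, its two
  symmetric extrinsic curvatures $\kappa_{AB}$ and $K_{AB}$, and a 1-form
  $K_{0A}$.
\end{itemize}

On $\mathcal S_0$ set $\omega_{A0}=\kappa_{AB}\theta^B$ and let $\omega_{12}$ be
the Levi-Civita form. This fixes $b$ and $w$ there, and makes the pullback of
$\Theta$ to $\mathcal S_0$ vanish. The pullback of $\mathcal W_k$ is
$-\Psi_{k+1}\theta^m\wedge\bar\theta^m$. We \emph{define}
$\Psi_1,\Psi_2,\Psi_3$ on $\mathcal S_0$ so that the pullback of $F_k$ also
vanishes.

By~(\ref{eq:w}), the angular parts of $\Gamma_0$ and $Z$ on $\mathcal N_0$ obey
linear ordinary differential equations whose coefficients involve only
$\phi_0$. We assume that their solution satisfies
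\begin{equation}
 \hat\theta^m\wedge\bar{\hat\theta}{}^m\ne0\quad\text{on }\mathcal N_0
 \text{ for }0\le x\le1 . \label{eq:caustic}
\end{equation}
This says that $\mathcal N_0$ has no caustics, up to and including infinity. It
is an open condition and the only restriction on the data. It holds, for
example, if $\kappa_{AB}+K_{AB}$ is positive definite and $\phi_0$ is small.

The remaining fields on $\mathcal N_0$ follow from (\ref{eq:w}) and
$\hat B_j=0$, in the order
\begin{enumerate}
\item $\phi_1$ and the angular parts of $\Gamma_1$ and $P$,
\item $\phi_2$ and the angular part of $\Gamma_2$,
\item $\phi_3$, and then $\phi_4$,
\item the $du$ components of $w$.
\end{enumerate}
Each step is a \emph{linear} system of ordinary differential equations in $x$,
with smooth coefficients and with values given at $x=1$. The initial values
therefore exist and are smooth on all of $0\le x\le1$.

\section{Well-Posedness}
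\label{sec:wp}

\subsection{Energy estimates}
\label{sec:energy}

Consider the linear problem
\begin{equation}
 \begin{aligned}
 M^\mu\partial_\mu\Phi+N_1\Phi&=S_1&&\text{on }\mathcal M_T,\\
 \partial_ub+E^A\partial_Ab+N_2b+N_3\Phi&=S_2&&\text{on }\mathcal T,\\
 (w,\phi_4)-N_4b&=S_3&&\text{on }\mathcal T,
 \end{aligned} \label{eq:lin}
\end{equation}
where $M^\mu$ and $E^A$ are evaluated on an admissible field and the $N_i$ are
bounded. For small $\epsilon>0$, the gradient of $\tau=u-\epsilon x$
satisfies~(\ref{eq:time}). Let $\|\cdot\|$ be the $L_2$ norm of a field
multiplied by $e^{-\lambda\tau}$, with respect to the coordinate measure.

Multiply the first equation by $e^{-2\lambda\tau}\Phi$ and integrate by parts.
The volume term $\lambda Q_{d\tau}$ dominates the undifferentiated terms for
large $\lambda$. The boundary terms are (\ref{eq:Qu})--(\ref{eq:Qtube}), and the
one at $u=T$ is non-negative. Hence
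\begin{multline}
 \lambda\|\Phi\|^2_{\mathcal M}+\|\Phi\|^2_{\mathcal T}
   +\|\phi_4\|^2_{\mathcal I^+}\\
 \le C\Big(\lambda^{-1}\|S_1\|^2_{\mathcal M}+\|(w,\phi_4)\|^2_{\mathcal T}
   +\sum_{j\le3}\|\phi_j\|^2_{\mathcal N_0}\Big). \label{eq:e1}
\end{multline}
The cross-sections of $\mathcal T$ are closed, so the second equation gives in
the same way
\begin{equation}
 \lambda\|b\|^2_{\mathcal T}\le C\Big(\lambda^{-1}\|S_2\|^2_{\mathcal T}
   +\lambda^{-1}\|\Phi\|^2_{\mathcal T}+\|b\|^2_{\mathcal S_0}\Big).
 \label{eq:e2}
\end{equation}
The third equation bounds $\|(w,\phi_4)\|_{\mathcal T}$ by $b$ and $S_3$. On
adding (\ref{eq:e1}) and~(\ref{eq:e2}), both coupling terms are absorbed for
large $\lambda$:
\begin{multline}
 \lambda\|\Phi\|^2_{\mathcal M}+\|\Phi\|^2_{\mathcal T}
   +\lambda\|b\|^2_{\mathcal T}+\|\phi_4\|^2_{\mathcal I^+}\\
 \le C\Big(\lambda^{-1}\|S_1\|^2+\lambda^{-1}\|S_2\|^2+\|S_3\|^2
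   +\sum_{j\le3}\|\phi_j\|^2_{\mathcal N_0}+\|b\|^2_{\mathcal S_0}\Big).
 \label{eq:energy}
\end{multline}
Here $C$ is independent of $\lambda$. It depends only upon $C^1$ bounds for the
admissible field, a lower bound for the determinants of its coframes, and
bounds for the $N_i$.

There is also a local version. By~(\ref{eq:coframe}), $\hat n(x)$ and
$\hat m(x)$ are $O(x)$. It follows that the gradient of $u+\epsilon\log r$
satisfies~(\ref{eq:time}) for small $\epsilon$. Thus (\ref{eq:energy}), without
the term on $\mathcal I^+$, holds on each of the compact sets
\begin{equation}
 \mathcal M_T\cap\{u+\epsilon\log r\le c\},\qquad c\ge T, \label{eq:lens}
\end{equation}
which exhaust $x>0$. The $N_i$ need only be bounded on that set.

\subsection{Higher derivatives}
\label{sec:higher}

Call a field \emph{flat} if it vanishes to infinite order at $u=0$. Flat fields
extend by zero to $u<0$, so their Sobolev constants are uniform as $T\to0$. Let
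$|X|_s$ be the sum of the unweighted $L_2$ norms of all derivatives of order at
most $s$, those of $\Phi$ being taken over both $\mathcal M_T$ and
$\mathcal T$. Define $|S|_s$ likewise. Then $|X|_{s+3}$ bounds the $C^s$ norm.
Put
\[
 \mathcal H_s(X)=\lambda\|\partial^s\Phi\|^2_{\mathcal M}
   +\|\partial^s\Phi\|^2_{\mathcal T}+\lambda\|\partial^sb\|^2_{\mathcal T}.
\]
Suppose the coefficients in~(\ref{eq:lin}) are smooth functions of position and
of a flat field $v$ with $|v|_8\le1$, and that $N_4$ depends only upon the
$b$-part of $v$. Let $X$ be a flat solution.

Differentiate the equations $s$ times. Derivatives tangent to $\mathcal T$ again
solve a problem of the form~(\ref{eq:lin}), with commutators added to the
sources, so (\ref{eq:energy}) applies to them. Since $M^x$ is invertible on
$\mathcal T$, the first equation expresses the other derivatives on
$\mathcal T$ in terms of tangential ones and terms of lower order. Their bulk
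norms then follow from~(\ref{eq:e1}). No condition is needed at $x=0$ or
$u=T$, where the boundary terms have a favorable sign for every derivative.

Commutator terms with $s$ derivatives on $X$ have bounded coefficients. They
occur only in $S_1$ and $S_2$, and are absorbed for large $\lambda$. The
remaining terms are treated in two cases.

For $s\le8$, a coefficient carrying at most five derivatives is bounded. If it
carries more, it lies in $L_2$ and multiplies at most $s-5$ derivatives of $X$,
which are bounded by $|X|_{s-1}$. Thus $|X|_s\le C(|S|_s+|X|_{s-1})$, and by
induction
\begin{equation}
 |X|_8\le C|S|_8 . \label{eq:h8}
\end{equation}

For $s\ge9$, terms with $s$ derivatives on $v$ are multiplied by $X$ or
$\partial X$, which are bounded. They contribute at most
$C\lambda^{-1}\mathcal H_s(v)$ to the right side of~(\ref{eq:energy}). In every
other product, all factors but one carry at most $(s+1)/2\le s-4$ derivatives,
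and so are bounded by the norms of order $s-1$. For large $\lambda$, depending
upon $s$ and $|X|_8$, we obtain
\begin{equation}
 \mathcal H_s(X)\le\tfrac12\mathcal H_s(v)
   +C_s\big(\lambda,|S|_s,|X|_{s-1},|v|_{s-1}\big). \label{eq:hs}
\end{equation}

\subsection{Existence}
\label{sec:exist}

We use one standard result~\cite{rauch}. A linear symmetric hyperbolic system
with smooth coefficients, a noncharacteristic boundary and maximally
dissipative boundary conditions has a smooth solution vanishing in the past,
whenever its source and boundary data are smooth and vanish in the past.

Apply this to the first equation in~(\ref{eq:lin}), with time function $\tau$
and with flat values of $S_1$ and $(w,\phi_4)|_{\mathcal T}$. To do so, extend
the coefficients to $\mathbb R\times(-\infty,1]\times S^2$, making them
independent of $u$ and $x$ outside a compact set. Positivity of $Q_{d\tau}$ and
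the relations (\ref{eq:Qu}) and~(\ref{eq:Qtube}) are convex conditions, so they
can be preserved. Extend the sources with compact support in $u\ge0$. By the
energy identity on $u\le0$ the solution vanishes there, so it is flat.

The second equation in~(\ref{eq:lin}) is an ordinary symmetric hyperbolic
Cauchy problem on the sphere. Solve the two equations alternately. By
(\ref{eq:e1}) and~(\ref{eq:e2}), each cycle multiplies the squared norm of the
difference of successive iterates by $O(\lambda^{-2})$. The same holds for
derivatives of each order, up to terms of lower order. The iterates therefore
converge in $C^\infty$, and (\ref{eq:lin}) has a flat solution for all flat
sources.

Now let $X_a$ be an admissible field on $\mathcal M_T$ whose residual $\varrho$
in the reduced system is flat. Put $X=X_a+v$. By the mean value theorem in
integral form, the reduced system becomes
\[
 \mathcal L(v)v=-\varrho ,
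\]
where $\mathcal L(v)$ is an operator of the type considered in
Section~\ref{sec:higher}, with $M^\mu$ and $E^A$ evaluated on $X_a+v$. Iterate
by $v_0=0$ and $\mathcal L(v_i)v_{i+1}=-\varrho$. Each $X_a+v_i$
satisfies~(\ref{eq:adm}), because $X_a$ and all values of $G$ do. It is
therefore admissible if $|v_i|_8\le\delta$ with $\delta$ small. In that case
(\ref{eq:h8}) gives $|v_{i+1}|_8\le C|\varrho|_8$, which is again at most
$\delta$ if $|\varrho|_8$ is small enough. Moreover
\[
 \mathcal L(v_i)(v_{i+1}-v_i)=\big(\mathcal L(v_{i-1})-\mathcal L(v_i)\big)v_i ,
\]
and the right side is bounded pointwise by $C\delta|v_i-v_{i-1}|$. For small
$\delta$, (\ref{eq:energy}) shows that the iteration contracts in $|\cdot|_0$.
By (\ref{eq:hs}) and induction on $s$, the $v_i$ are bounded in every
$|\cdot|_s$. Interpolation gives convergence in $C^\infty$. We have proved the

\bigskip\noindent\textbf{Correction Lemma}:

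\medskip\noindent
\emph{If $X_a$ is admissible and has a flat residual with
$|\varrho|_8\le\delta_0$, then the reduced system has a smooth admissible
solution $X_a+v$ on $\mathcal M_T$, with $v$ flat and
$|v|_8\le C|\varrho|_8$. The constants $\delta_0>0$ and $C$ depend only upon
upper bounds for $T$ and for the $C^{10}$ norms of $X_a$ and $K$, and a lower
bound for the determinants of the coframes. The higher norms of $v$ are bounded
in terms of higher norms of $X_a$ and the data.}

\bigskip

It remains to construct $X_a$. Section~\ref{sec:data} gives $X$ at $u=0$.
Suppose its $u$-derivatives there are known through order $p$. Equation
(\ref{eq:b}) and the rows $j\le3$ of~(\ref{eq:phi}) give $\partial_u^{p+1}b$ and
$\partial_u^{p+1}\phi_j$ explicitly. Equations (\ref{eq:w}) and $\hat B_3=0$,
differentiated $p+1$ times, are then linear ordinary differential equations in
$x$ for $\partial_u^{p+1}(w,\phi_4)$. Their values at $x=1$ come
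from~(\ref{eq:bc}). No quantity is determined twice, so no compatibility
condition arises.

With $X_p=\partial_u^pX|_{u=0}$, form the Borel sum
\begin{equation}
 X_a=X_0+\sum_{p\ge1}\vartheta(u/\epsilon_p)\frac{u^p}{p!}X_p ,
 \label{eq:borel}
\end{equation}
where $\vartheta$ is a cutoff equal to 1 near 0. The $p$th term has $C^{p-1}$
norm $O(\epsilon_p)$, so the sum is smooth if $\epsilon_p\to0$ fast enough. It
satisfies~(\ref{eq:adm}), it is admissible for small $u$ by~(\ref{eq:caustic}),
and its residual is flat. Since $|\varrho|_8\to0$ as $T\to0$, the lemma gives a
solution of the reduced system on $\mathcal M_T$ for some $T>0$.

\subsection{Propagation of the constraints}

We must show that such a solution, for any $T$, satisfies $\Theta=F=0$. Work in
$x>0$. By~(\ref{eq:phi}) we may write
\[
 \hat A_j=c_j,\qquad \hat B_{j-1}=-4c_j,\qquad c_0=c_4=0 .
\]
Let $\simeq$ denote equality up to a linear combination, with smooth
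coefficients, of the undifferentiated components of $\Theta$, $F$ and $c$.

Let $d^\nabla$ be the exterior covariant derivative. Any connection satisfies
$d^\nabla\Theta=R\wedge\theta$ and $d^\nabla R=0$. Since
$\mathcal W\wedge\theta=0$, the first identity gives $d\Theta\simeq0$. Next,
$d^\nabla\mathcal W=H+O(\Psi\,\Theta\wedge\theta)$, where $H$ is obtained
from~(\ref{eq:weyl}) by replacing $\Psi_j$ with $\nabla\Psi_j\wedge$.
Explicitly, with wedge products understood,
\[
 H_k=A_k\,\theta^l\theta^m\theta^n-B_k\,\theta^l\theta^m\bar\theta^m
   +B_{k+1}\,\theta^l\bar\theta^m\theta^n
   -A_{k+1}\,\theta^m\bar\theta^m\theta^n .
\]
The second identity therefore gives $dF\simeq0$. Because
$\iota_l\Theta=\iota_lF=0$, Cartan's formula yields
\begin{equation}
 \hat l\,\Theta\simeq0,\qquad \hat l\,F\simeq0 . \label{eq:sub1}
\end{equation}

A Lie algebra valued 2-form has vanishing bracket with itself. Hence
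$d^\nabla d^\nabla\mathcal W=[R\wedge\mathcal W]=[F\wedge\mathcal W]$. Together
with $d\Theta\simeq0$, this gives $dH\simeq0$, that is,
\[
 lA_j+mB_j-nB_{j-1}-\bar mA_{j-1}\simeq0,\qquad j=1,2,3 .
\]
On passing to hatted quantities, each term acquires the same factor $x^{7-j}$.
Multiplication by $4^{j-1}x^{j-7}$ gives
\begin{equation}
 4^j(\hat nc_j-\hat mc_{j+1})+4^{j-1}(\hat lc_j-\bar{\hat m}c_{j-1})\simeq0 .
 \label{eq:sub2}
\end{equation}
Thus (\ref{eq:sub1}) and~(\ref{eq:sub2}) have the same quadratic form $Q_\xi$
as the evolution system, with $(\Theta,F)$ in place of $w$ and
$(0,c_1,c_2,c_3,0)$ in place of $\phi$. In particular, the $c_j$ need no
boundary condition.

On $\mathcal T$, the forms $\Theta$ and $F$ are determined by their pullbacks.
The relations~(\ref{eq:tube}) give $\Theta^3=0$ and $\iota_{e_0}\Theta^0=0$. With
(\ref{eq:tubeeq}) and $d\Theta\simeq dF\simeq0$, we find
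\begin{equation}
 \partial_u\Theta^a{}_{12}\simeq0,\qquad \partial_uF_{ab12}\simeq0 .
 \label{eq:sub3}
\end{equation}
For the remaining components put $z_a=f_{a12}$. By~(\ref{eq:f}),
$f_{[abc]}=0$. Combined with~(\ref{eq:tubeeq}), this gives
\[
 f_{101}=f_{202}=0,\qquad f_{102}=-f_{201}=\tfrac12z_0,\qquad
 f_{001}=-z_2,\qquad f_{002}=z_1 .
\]
Also $df_a\simeq0$, so that $e_0f_{a12}+e_1f_{a20}+e_2f_{a01}\simeq0$. This is
the symmetric hyperbolic system
\begin{equation}
 \partial_uz_0-e_Az_A\simeq0,\qquad 2\partial_uz_A-e_Az_0\simeq0 .
 \label{eq:sub4}
\end{equation}

All components of $\Theta$ and $F$ on $\mathcal T$ are linear combinations of
$(\Theta^a{}_{12},F_{ab12},z_a)$. Hence (\ref{eq:sub1})--(\ref{eq:sub4}) form a
problem of the type~(\ref{eq:lin}), without sources, in which these quantities
play the part of $b$. By Section~\ref{sec:data} they vanish on $\mathcal S_0$,
and $c_j=-\frac14\hat B_{j-1}$ vanishes on $\mathcal N_0$. The energy estimate
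on the sets~(\ref{eq:lens}) now gives $\Theta=F=c=0$ throughout $x>0$.

The connection is therefore the Levi-Civita connection of $g$, and its
curvature is $\mathcal W$. So $g$ is vacuum, with Weyl components $\Psi_j$.
By~(\ref{eq:tube}), it is in the gauge of Section~\ref{sec:gauge} and the
worldtube has extrinsic curvature $K_{ab}$, with trace $K$. The conservation
laws hold on $\mathcal T$ because they are components of the Einstein
equations.

\subsection{Uniqueness and continuous dependence}
\label{sec:thm}

Any smooth vacuum metric in this gauge satisfies the reduced system for $x>0$,
and has the initial values found in Section~\ref{sec:data}. If it has the same
data as our solution, the difference solves~(\ref{eq:lin}) with no sources and
zero initial values. Here $M^\mu$ and $E^A$ are evaluated on our solution, and
the $N_i$ are bounded on each set~(\ref{eq:lens}). The difference therefore
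vanishes. No assumption about its behavior at infinity is needed.

For two solutions on $\mathcal M_T$ with different data, the difference
$\delta X$ solves~(\ref{eq:lin}) with $S_1=0$,
$S_2=O(|\delta K|+|\partial\,\delta K|)$ and $S_3=O(|\delta K|+|\delta\psi|)$.
With $\lambda$ fixed, (\ref{eq:energy}) gives the unweighted $L_2$ estimate
\begin{multline}
 \|\delta\Phi\|_{\mathcal M}+\|\delta\Phi\|_{\mathcal T}
   +\|\delta\phi_4\|_{\mathcal I^+}\\
 \le C\Big(\|\delta\psi\|_{\mathcal T}+\|\delta K\|_{H^1(\mathcal T)}
   +\sum_{j\le3}\|\delta\phi_j\|_{\mathcal N_0}
   +\|\delta b\|_{\mathcal S_0}\Big), \label{eq:wave}
\end{multline}
where $C$ depends upon $T$, upon $C^1$ bounds for the two solutions, upon $C^2$
bounds for their mean curvatures, and upon lower bounds for their coframe
determinants.

Finally, let $X^*$ be an admissible solution on $\mathcal M_T$ with data $d^*$,
where $T$ need not be small. For nearby data $d$, take $X_a$ to be $X^*$ plus
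the Borel sum~(\ref{eq:borel}) of the differences $X_p-X^*_p$. Each $X_p$ is
obtained from the data by finitely many differentiations, algebraic operations
and integrations of linear ordinary differential equations. So, for some $k$,
the terms with $p\le10$ are $O(\|d-d^*\|_{C^k})$ in $C^{10}$. The rest of the
sum can be made equally small by the choice of $\epsilon_p$. Then
$|\varrho|_8=O(\|d-d^*\|_{C^k})$, and the Correction Lemma gives a solution on
the whole of $\mathcal M_T$ with
\begin{equation}
 \|X-X^*\|_{C^5}\le C\|d-d^*\|_{C^k}. \label{eq:stab}
\end{equation}
If a sequence of data converges to $d^*$ in $C^\infty$, the $\epsilon_p$ can be
chosen once for the whole sequence. The fields $X_a$ then converge to $X^*$ in
$C^\infty$, and $|v|_8\to0$ while all higher norms of $v$ stay bounded. By
interpolation, the solutions converge in $C^\infty$. Altogether we have the

\bigskip\noindent\textbf{Worldtube-Nullcone Theorem}:

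\medskip\noindent
\emph{Let $K$ and $\Psi_4$ on $\mathcal T$, $r^5\Psi_0$ on $\mathcal N_0$, and
$(\theta^A,\kappa_{AB},K_{AB},K_{0A})$ on $\mathcal S_0$ be arbitrary smooth
data as in Section~\ref{sec:data}, for which $\mathcal N_0$ is free of caustics
in the sense of~(\ref{eq:caustic}).}
\begin{enumerate}
\item \emph{For some $T>0$ there is a smooth vacuum metric $g$ on
  $0\le u\le T$, $1\le r<\infty$, in the gauge of Section~\ref{sec:gauge},
  which induces these data. The rescaled metric $g/r^2$ extends to
  $\mathcal I^+$ as a smooth Lorentzian metric, and the fields $r^{5-j}\Psi_j$
  extend smoothly.}
\item \emph{It is the only smooth vacuum metric on this domain with that gauge
  and those data.}
\item \emph{There is a fixed $k$ such that, if a solution as in item 1 exists
  for some $T$, small or not, then one exists for the same $T$ for all smooth
  data in a $C^k$ neighborhood. It depends continuously upon the data in
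  $C^\infty(\mathcal M_T)$ and satisfies (\ref{eq:wave}) and~(\ref{eq:stab}).}
\end{enumerate}

\section{Waveforms at Null Infinity}

The solution can be put in Bondi--Sachs form on its whole domain. Let $r_B$ be
the areal radius. By item 1, $r_B/r$ is smooth and positive on $\mathcal M_T$.
By the Raychaudhuri equation, $r_B$ is a concave function of $r$ on each ray.
Hence $\partial_rr_B\ge\lim_{r\to\infty}r_B/r>0$, and $1/r_B$ can replace $x$ as
a smooth coordinate up to $\mathcal I^+$. The news function can then be
computed by the formulae in~\cite{review}. In these coordinates the worldtube
lies at $r_B=R(u,x^A)$, where $R$ is found by the evolution. Estimate
(\ref{eq:stab}) is a bound of the kind which the Instability Theorem rules out
for the constant radius problem.

For Cauchy-characteristic extraction the theorem has two consequences. If the
data are read off from an exact vacuum spacetime, the characteristic evolution
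reproduces its exterior. If they contain small smooth errors, the evolution
still produces an exact vacuum spacetime, since there are no constraints on
the data to violate. The error in the radiation field $\phi_4$ on
$\mathcal I^+$, measured in the tetrad of the evolution, is then bounded
by~(\ref{eq:wave}), with no loss of derivatives from $\Psi_4$ on the worldtube.

The result has definite limits. It is local in retarded time, as it must be
when caustics can form either on the cones or in the geodesic foliation of the
worldtube. It assumes that $r^5\Psi_0$ is smooth at infinity on the initial
cone. The estimates apply to the tetrad system and say nothing about the
convergence of existing metric based codes. Finally, the interior spacetime has
not been evolved here, so the well-posedness of full Cauchy-characteristic
matching is not settled.

\end{document}
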